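# Wireless interference is almost chordal: a short proof of the SINR capacity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halldórsson and Mitra proved that wireless capacity in the SINR model has a constant-factor approximation in every metric space, both for monotone sublinear powers and for uniform power with link-dependent thresholds and noise. We prove both cases together, from scratch, in about a page. The triangle inequality along a three-hop path shows that the links have, up to a constant factor, a perfect elimination ordering. The greedy argument for independent sets in chordal graphs then applies. We also give short proofs of their theorems on admission control and weighted capacity. A separate final section removes the dependence on the number of primary links from the admission control bound.

## 1. Results and previous work

### The model

We are given a set $L$ of $n$ links and an exponent $\alpha>0$. Link $v$ has a sender $s_v$ and a receiver $r_v$ in a metric space, length $\ell_v=d(s_v,r_v)>0$, power $P_v>0$, threshold $\beta_v>0$ and noise $N_v\ge0$. Write $S-v$ for $S\setminus\{v\}$, and let $c/0=\infty$ for $c>0$. A set $S$ is *feasible* if

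$$\frac{P_v}{\ell_v^\alpha}\ \ge\ \beta_v\Big(N_v+\sum_{u\in S-v}\frac{P_u}{d(s_u,r_v)^\alpha}\Big)\qquad\text{for all }v\in S.$$

The *capacity problem* asks for a largest feasible set. Powers are *monotone sublinear* if $\ell_u\le\ell_v$ implies $P_u\le P_v$ and $P_u/\ell_u^\alpha\ge P_v/\ell_v^\alpha$. They are *uniform* if they are all equal, and *linear* if $P_v$ is proportional to $\ell_v^\alpha$. Put

$$\beta_0=\min\{1,\ \min_{v\in L}\beta_v\},\qquad \kappa=3^\alpha/\beta_0,\qquad C=1+3\kappa .$$

### The theorems

The following are Theorems 1–3 of Halldórsson and Mitra [1], with explicit constants. The first is our main subject.

**Theorem 1 (capacity).** *Suppose that either*

1. *the powers are monotone sublinear, and all links have the same threshold and noise; or*
2. *the powers are uniform, and thresholds and noise may depend on the link.*

*Then a deterministic greedy algorithm finds a feasible set of size at least $\mathrm{OPT}/(16C)$ in $O(n^2)$ operations.*

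In *admission control* we are also given a feasible set $\mathcal P$ of $k$ primary links. A set $Q\subseteq L$ is *admissible* if $\mathcal P\cup Q$ is feasible. We seek a largest admissible set.

**Theorem 2 (admission control).** *If $L$ has uniform power, there is a randomized polynomial-time algorithm with approximation ratio* (a) *$16C(k+1)$ in general, and* (b) *$32C$ if $\mathrm{OPT}\ge32Ck$.*

In [1], part (b) assumes $\mathrm{OPT}>\gamma k\sqrt{\log k}$ for a large constant $\gamma$. For $k\ge2$ this implies our hypothesis, and for $k\le1$ part (a) already gives a constant.

**Theorem 3 (weighted capacity).** *For linear powers with a common threshold and noise, there is a randomized polynomial-time $4(1+\kappa)$-approximation for the maximum-weight feasible set.*

The randomized algorithms always return valid solutions. As in [1], their guarantees hold in expectation.

Our constants depend only on $\alpha$ when all thresholds are at least 1, which is the standing assumption of [3, 4]. Smaller thresholds cost a factor $1/\beta_0$. Such a dependence is also present, though unstated, in [1]. Indeed, $m$ copies of a noiseless link with threshold $1/m$ are feasible, but one more link sending from their common receiver caps the value of the variable-threshold linear program of [1] at a constant.

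### The best previous proofs

Capacity was first approximated within a constant for uniform power in the plane [2]. Case 1 of Theorem 1 was proved in [3] through a "red–blue" charging lemma. The paper [1] reproved it by linear programming, and treated case 2 with a second lemma and a second program.

The simplest proof I know is the greedy analysis of Kesselheim [4] (see also [9]). It is a short double count. As in [1], the difficulty lies in a structural statement: *every feasible set has a large subset $H$ such that each link has bounded total interaction with the longer links of $H$.*

The standard proof of that statement ([5, 6] and the appendix of [1]) has four ingredients:

1. an averaging step that discards links emitting much interference;
2. the signal-strengthening partition theorem [7], and a variant for outgoing interference;
3. a separation lemma for pairs of links in a strengthened set [8];
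4. two geometric arguments, for incoming and outgoing interference, each of which selects a nearest sender and a nearest receiver and derives a contradiction from the separation lemma.

### What is new

We replace ingredients 2–4 by one inequality about three arbitrary links, which does not involve feasible sets at all. For a symmetric interaction weight $b$ and a natural order of the links,

$$\min\{b(u,v),\,b(u,w)\}\ \le\ \kappa\, b(v,w)\qquad\text{whenever }u\le v,w.$$

With $\kappa=1$ this is Laurent and Tanigawa's definition of a perfect elimination ordering of a matrix [10]. For a graph it says that the later neighbours of each vertex form a clique, and the greedy algorithm then finds a maximum independent set [11]. Here the inequality gives the structural statement in a few lines, for both cases of Theorem 1 at once.

The greedy rule is a minor variant of that in [3]. The double count is from [4], and the averaging step is from [3, 6]. A ratio of order $3^\alpha$ was already known (see [12]), so the contribution to Theorem 1 is its proof.

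For Theorems 2 and 3 we keep the sampling of a linear program used in [1], but need no signal strengthening. Both parts of Theorem 2 come from a single estimate. The following strengthening appears to be new, and nothing else in the paper depends on it.

**Theorem 4.** *If $L$ has uniform power, admission control has a randomized polynomial-time $120\kappa C$-approximation, for any number of primary links.*

Beyond linear programming and elementary probability, we use no outside results. The proof of Theorem 1 needs neither.

## 2. Proof of Theorem 1

The *tolerance* of link $v$ is $T_v=P_v/(\beta_v\ell_v^\alpha)-N_v$. Discard the links with $T_v<0$, which lie in no feasible set. For all $u$ and $v$, including $u=v$, define the *affectance* (cf. [2, 7])

$$A(u,v)=\frac{P_u}{T_v\,d(s_u,r_v)^\alpha}.$$

Then $A(v,v)\ge\beta_0$, and $S$ is feasible exactly when $\sum_{u\in S-v}A(u,v)\le1$ for all $v\in S$.

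Order the links by increasing length in case 1, and by decreasing tolerance in case 2, breaking ties arbitrarily. In both cases

$$u\le v\quad\Longrightarrow\quad P_u\le P_v\ \text{ and }\ T_u\ge T_v. \tag{1}$$

Let $b(v,v)=1$, and for $u\ne v$ let

$$b(u,v)=\min\{1,\ \max\{A(u,v),A(v,u)\}\}.$$

Write $\deg_S(v)=\sum_{u\in S-v}b(u,v)$. Since $b(u,v)<1$ implies $A(u,v)\le b(u,v)$,

$$\{v\in S:\ \deg_S(v)<1\}\ \text{ is feasible for every }S\subseteq L. \tag{2}$$

**Lemma 1.** *If $u\le v,w$, then $\min\{b(u,v),b(u,w)\}\le\kappa\,b(v,w)$.*

*Proof.* Consider a three-hop path $s_p,r_y,s_x,r_q$ with $x\le p$ and $y\le q$. The distance $d(s_p,r_q)$ is at most three times the longest hop. By (1), that hop joins a sender of power at most $P_p$ to a receiver of tolerance at least $T_q$. Hence

$$A(p,q)\ \ge\ 3^{-\alpha}\min\{A(p,y),\,A(x,y),\,A(x,q)\}. \tag{3}$$

The lemma is trivial if two of $u,v,w$ coincide, so assume $u<v<w$. Let $t=\min\{b(u,v),b(u,w)\}\le1$. By the definition of $b$, one of these rows applies.

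| Both at least $t$ | Path |
|---|---|
| $A(v,u),\ A(w,u)$ | $s_w,\ r_u,\ s_v,\ r_v$ |
| $A(u,v),\ A(u,w)$ | $s_v,\ r_v,\ s_u,\ r_w$ |
| $A(v,u),\ A(u,w)$ | $s_v,\ r_u,\ s_u,\ r_w$ |
| $A(u,v),\ A(w,u)$ | $s_w,\ r_u,\ s_u,\ r_v$ |

Each path satisfies $x\le p$ and $y\le q$. Two of its hops are those listed on the left. The remaining hop is a link, so its affectance is at least $\beta_0$. By (3), $A(v,w)$ or $A(w,v)$ is at least $3^{-\alpha}\beta_0t=t/\kappa$. As $t/\kappa\le1$, we get $b(v,w)\ge t/\kappa$. ∎

**Lemma 2.** *Every feasible set $O$ has a subset $H$ with $|H|\ge|O|/2$ such that*

$$\sum_{v\in H,\ v\ge u}b(u,v)\le C\qquad\text{for every }u\in L.$$

*Proof.* Each link of $O$ receives total affectance at most 1 from the others. So at least half of them emit total affectance at most 2 to the others. Let $H$ consist of these links. Then $\deg_O(w)\le3$ for all $w\in H$.

Let $b(u,w)$ be the largest term of the sum, if there is one. By Lemma 1, every other term $b(u,v)$ is at most $\kappa\,b(v,w)$. The sum is therefore at most $1+\kappa\deg_O(w)\le C$. ∎

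**The algorithm.** Start with $G=\emptyset$. Scan the links in order, adding $v$ to $G$ if $\deg_G(v)<1/4$ at that moment. At the end, output $S=\{v\in G:\deg_G(v)<1\}$.

**Analysis.** The output is feasible by (2). Each insertion raises the sum of the degrees in $G$ by less than $1/2$, so $|S|\ge|G|/2$.

Every link $v$ satisfies $\sum_{u\in G,\,u\le v}b(u,v)\ge1/4$: either $v$ was rejected, or the sum contains $b(v,v)=1$. Apply Lemma 2 to an optimal set, and sum this inequality over $v\in H$:

$$\frac{\mathrm{OPT}}8\ \le\ \frac{|H|}4\ \le\ \sum_{u\in G}\ \sum_{v\in H,\ v\ge u}b(u,v)\ \le\ C|G|\ \le\ 2C|S|.$$

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

As in [1], add the interference from $\mathcal P-v$ to the noise of each $v\in L\cup\mathcal P$. Define $T$, $A$ and $b$ with this noise. Then $Q\subseteq L$ is admissible exactly when it is feasible with the new noise and

$$\sum_{v\in Q}A(v,z)\le1\qquad\text{for all }z\in\mathcal P. \tag{4}$$

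Discard each $v\in L$ for which $\{v\}$ is not admissible. We may assume that some link remains. Now $L$ falls under case 2 of Theorem 1, and we order it accordingly.

For a parameter $0<\varepsilon\le1$, maximize $X=\sum_vx_v$ over $x\in[0,1]^L$ subject to

$$\sum_{v>u}b(u,v)\,x_v\le\varepsilon\quad(u\in L),\qquad\qquad \sum_{v\in L}A(v,z)\,x_v\le\varepsilon\quad(z\in\mathcal P). \tag{5}$$

Apply Lemma 2 to an optimal admissible set. The vector $(\varepsilon/C)\mathbf 1_H$ satisfies (5). Given an optimal $x$, form $R$ by including each $v$ independently with probability $x_v$. Then

$$X\ge\frac{\varepsilon\,\mathrm{OPT}}{2C},\qquad\qquad \mathbb E\sum_{v\in R}\deg_R(v)=2\sum_{u<v}b(u,v)\,x_ux_v\le2\varepsilon X. \tag{6}$$

Take $\varepsilon=1/4$. Say that a primary $z$ *rejects* $v\in R$ if

$$\sum_{u\in R:\ A(u,z)\le A(v,z)}A(u,z)>1.$$

(Size-ordered deletion rules appear in [13], with the opposite order.) Let $Q$ consist of the links $v\in R$ that have $\deg_R(v)<1$ and that no primary rejects. It is feasible by (2). It satisfies (4) because $z$ did not reject the member of $Q$ with the largest affectance on $z$.

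Fix $v$ and $z$, and put $t=A(v,z)$. We claim that, given $v\in R$, the probability that $z$ rejects $v$ is at most $4t$. This is trivial if $t\ge1/4$. Otherwise, rejection requires the terms with $u\ne v$ to total more than $3/4$. These terms are independent and lie in $[0,t]$. Their sum has mean at most $1/4$, and hence variance at most $t/4$. Chebyshev's inequality bounds the probability by $(t/4)/(1/2)^2=t$.

The expected number of rejected links is thus at most $\sum_z\sum_v4A(v,z)x_v\le k$. By (6), the expected number of links of $R$ with degree at least 1 is at most $X/2$. Therefore

$$\mathbb E|Q|\ \ge\ \frac X2-k\ \ge\ \frac{\mathrm{OPT}}{16C}-k,$$

which gives (b). If $Q$ is empty, replace it by any single link. Then $\mathbb E|Q|\ge1$, so

$$\mathrm{OPT}\le16C(\mathbb E|Q|+k)\le16C(k+1)\,\mathbb E|Q|,$$

which gives (a). ∎

## 4. Proof of Theorem 3

Under linear power all tolerances are equal. Put $a(v,u)=\min\{1,A(v,u)\}$. Let $O$ be a feasible set of maximum weight, which we may assume nonempty.

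Given any link $u$, choose $w\in O$ whose receiver is nearest to $r_u$. For $v\in O$,

$$d(s_v,r_w)\ \le\ d(s_v,r_u)+d(r_u,r_v)\ \le\ 2d(s_v,r_u)+\ell_v.$$

Hence $A(v,w)\ge3^{-\alpha}\min\{A(v,u),A(v,v)\}\ge a(v,u)/\kappa$. Summing over $v\in O-w$, and using $a(w,u)\le1$, gives

$$\sum_{v\in O}a(v,u)\le1+\kappa. \tag{7}$$

Let $\omega_v\ge0$ be the weights. Maximize $\sum_v\omega_vx_v$ over $x\in[0,1]^L$ subject to $\sum_{v\ne u}a(v,u)x_v\le1/2$ for all $u$. By (7), the vector $\mathbf 1_O/(2+2\kappa)$ satisfies these constraints, so the optimum is at least $\mathrm{OPT}/(2+2\kappa)$.

Sample $R$ from $x$ as before, and keep each $u\in R$ with $\sum_{v\in R-u}a(v,u)<1$. The kept set is feasible. By independence and Markov's inequality, $u$ is kept with probability at least $x_u/2$. The expected weight is therefore at least $\mathrm{OPT}/(4+4\kappa)$. ∎

This completes the proofs of the three theorems of [1].

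## 5. An extension: proof of Theorem 4

Use the setup of Section 3. Scale so that the links of $L$ have power 1, and write $I(v,y)=d(s_v,y)^{-\alpha}$ for a point $y$. The idea is to make each primary the responsibility of the nearest selected sender.

**Guards.** The *guards* of $u\in L$ are the following pairs of a point and a tolerance:

- $(r_u,T_u)$;
- $(r_z,\ T_z-I(u,r_z))$, for each primary $z$ with $A(u,z)>1/2$.

Every guard $(y,\tau)$ of $u$ has $\tau\ge0$ and $I(u,y)/\tau\ge\beta_0$. A set $Q\ni u$ *respects* it if $\sum_{v\in Q-u}I(v,y)\le\tau$. An admissible set respects all guards of its members.

Replace the receiver and tolerance of each $u\in L$ by a guard $(r'_u,T'_u)$ of least tolerance. Reorder $L$ by decreasing $T'$, and define $A'$, $b'$ and $\deg'$ accordingly. Then (1) holds, $A'(u,u)\ge\beta_0$, and admissible sets are feasible for $A'$. Lemmas 1 and 2 use nothing else, so they apply.

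For any guard $(y,\tau)$ of $u$ and any $v\ne u$, the argument for (3) on the path $s_v,y,s_u,r'_u$ gives $A'(v,u)\ge3^{-\alpha}\min\{I(v,y)/\tau,\ \beta_0\}$. Thus $\min\{1,I(v,y)/\tau\}\le\kappa\,b'(u,v)$. Summing over $v$, for any set $R\ni u$,

$$\deg'_R(u)<1/\kappa\quad\Longrightarrow\quad R\text{ respects every guard of }u. \tag{8}$$

**The algorithm.** Solve (5) with $b'$ in place of $b$ and $\varepsilon=1/(30\kappa)$, and sample $R$. A *ball around $u$* is a set $B=\{v\in L-u:\ d(s_u,s_v)\le\rho\}$ with $\rho\ge0$. Write $x(B)=\sum_{v\in B}x_v$. Call $u$ *crowded* if $|R\cap B|>15\,x(B)$ for some ball $B$ around $u$. Output the set $Q$ of uncrowded links $u\in R$ with $\deg'_R(u)<1/\kappa$.

**Size.** If $u$ is crowded, then for some integer $j\ge1$ the largest ball around $u$ with $x(B)<j/15$ contains at least $j$ sampled links. By a union bound over $j$-element subsets, this has probability at most $(j/15)^j/j!\le(e/15)^j$. These bounds sum to less than $1/4$, and crowding is independent of whether $u\in R$.

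By (6), the degree test removes at most $2\varepsilon\kappa X=X/15$ links in expectation. Hence

$$\mathbb E|Q|\ \ge\ \Big(1-\frac14-\frac1{15}\Big)X\ \ge\ \frac X2\ \ge\ \frac{\mathrm{OPT}}{120\kappa C}.$$

**Admissibility.** By (8), $Q$ respects all guards of its members, so it is feasible. It remains to check (4). Fix a primary $z$, and let $u\in Q$ have the sender nearest to $r_z$. If $A(u,z)>1/2$, then (4) for $z$ is exactly a guard condition of $u$.

Otherwise put $f(v)=(d(s_u,r_z)+d(s_u,s_v))^{-\alpha}$. The triangle inequality gives $f(v)\le I(v,r_z)$ for all $v\in L$. Together with the choice of $u$, it also gives $I(v,r_z)\le3^\alpha f(v)$ for $v\in Q$. On $L-u$, the function $f$ is a nonnegative combination of indicators of balls around $u$. Since $u$ is not crowded,

$$\sum_{v\in Q-u}I(v,r_z)\ \le\ 3^\alpha\sum_{v\in R-u}f(v)\ \le\ 15\cdot3^\alpha\sum_{v\in L-u}x_vf(v)\ \le\ 15\cdot3^\alpha\varepsilon\,T_z\ \le\ \frac{T_z}2.$$

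Adding $I(u,r_z)\le T_z/2$ gives (4). ∎
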